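\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dkl}{\mathsf D_{k,\ell}}
\newcommand{\xs}{x^\star}
\newcommand{\tp}{\mathsf T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cert}{Cert}
\DeclareMathOperator{\Def}{Def}
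\DeclareMathOperator{\avg}{avg}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.1em,itemsep=0.2em,topsep=0.3em}

\title{A Short Proof that the Kikuchi Hierarchy is Sharp for $k$XOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidhuber and Hastings proved that spectral algorithms solve random and
planted $k$XOR in time $n^{O(\ell)}$ from
\[
 m\ \gtrsim\ \rho^{-2}n^{k/2}/\ell^{k/2-1}
\]
clauses, with no logarithmic factor. Here $\rho$ is the planted bias or the
advantage to be certified. We give a short, self-contained proof of this
theorem. It covers strong detection, weak recovery, and two-sided strong
refutation with sum-of-squares proofs, at every arity and in a slightly wider
range of levels.

The simplification comes from using the randomness of only two variables in
each clause. In a tensor-product Kikuchi matrix, the other variables can be
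frozen into an arbitrary signed matching, and at odd arity so can the entire
partner clause. One count of walks on a graph then serves both parities and all
three tasks.
\end{abstract}

\section{Introduction}\label{sec:intro}

A random system of parity equations on $n$ variables is far from satisfiable
once it has a large constant times $n$ equations. At the same density, a noisy
planted system carries enough information to approximate its hidden solution.
For equations on $k\ge3$ variables, however, the known polynomial-time
algorithms for certifying the first fact or exploiting the second need about
$n^{k/2}$ equations. Between these two densities, additional running time can
substitute for data.

The Kikuchi hierarchy of Wein, El~Alaoui, and Moore~\cite{WEM} and
Hastings~\cite{Hastings} does this with matrices of dimension $n^{O(\ell)}$. The
number of clauses it was expected to need at bias $\rho$ is
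\begin{equation}\label{eq:scale}
 m\asymp\rho^{-2}\,\Dkl,
 \qquad
 \Dkl:=\frac{n^{k/2}}{\ell^{k/2-1}}.
\end{equation}
Several analyses came within polylogarithmic factors of this
scale~\cite{RRS,WEM,GKM,HKM}. Schmidhuber and Hastings~\cite{SH} removed those
factors for detection, recovery, and refutation. The purpose of this paper is
to give a simpler proof of their theorem.

\subsection{The difficulty, and how it is avoided}

The proof in~\cite[Sections~4--10]{SH} bounds a high trace moment by following
all the variables of all the clauses along a walk. This is hardest at odd
arity, where a step uses two clauses. Either clause may be new or old, and
whether the step is allowed depends on clauses that the walk has not yet seen.
Handling this takes a second trace theorem, supported by monotone completions
of the degree matrix and a recursion over branches of the expansion. Odd
recovery further needs a Poisson process of dummy clauses to make the planted
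mean symmetric.

We follow much less. Cut each clause into pairs of variables, and let each pair
act on its own tensor factor. The Kikuchi matrix becomes
\begin{equation}\label{eq:shape}
 X=\sum_a y_a\,A_{e_a}\otimes B_a .
\end{equation}
Here $y_a$ is the sign of clause $a$, the matrix $A_{e_a}$ is the $2$XOR Kikuchi
matrix of its first pair $e_a$, and $B_a$ is a signed matching that holds
everything else. We show that the sharp norm bound holds for \emph{arbitrary}
fixed signed matchings $B_a$. The only walks to be counted therefore live on the
graph with edges $e_a$.

At odd arity, the partner clause, its sign, and the rule that deletes
conflicting steps all go inside $B_a$, where the trace argument never examines
them. Recovery is simpler for the same reason. We average only over $e_a$ and
$y_a$, so the planted assignment appears in the first tensor factor, and it can
be read from $n$ coordinates of an eigenvector.

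\subsection{Contributions}

\begin{enumerate}
\item\emph{One norm bound (Theorem~\ref{thm:norm}).} A single estimate for
\eqref{eq:shape} replaces the two trace theorems and the two planted
comparisons of~\cite{SH}.
\item\emph{One construction for all tasks (Proposition~\ref{prop:reduction}).}
Detection, recovery, and refutation use the same matrices. They are analyzed
with a fixed number of clauses, without Poisson processes or matrix
concentration inequalities.
\item\emph{Direct rounding (Lemma~\ref{lem:rounding}).} Thresholding
coordinates of an eigenvector replaces the passage through Johnson-scheme
energy, a density matrix, and randomized rounding.
\end{enumerate}
Together these prove the main algorithmic results of~\cite{SH}, Theorems~2.2
and~2.5 there. We do not revisit that paper's cleanup step for exact recovery,
its lower bounds, or its quantum and CSP extensions.

\subsection{Related work}

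\paragraph{The closest proofs.}
Our walk count is a graph version of the single-label count
in~\cite[Section~5]{SH}. From that paper we take the division of steps into
openings and closings, the payment of openings by the normalization, and the
parity bound on closings in terms of revisited variables. We also follow it in
centering by an independent copy, paying for deleted entries through a scalar
deficit, improving an estimate by voting, and evaluating certificates exactly.
Normalizing by degree plus mean degree is due to Hsieh, Kothari, and
Mohanty~\cite{HKM}. Zhu, Ren, and Liu~\cite{ZRL} extend the sum-of-squares upper
bound to levels linear in $n$ and prove a matching degree lower bound. Their
upper bound retains the matrices and walk analysis of~\cite{SH}, including the
two-clause steps. The trace length $\ell\log(n/\ell)$ that we use appears
in~\cite{SHmoore,ZRL}.

\paragraph{Devices for odd arity.}
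Pairing clauses by Cauchy--Schwarz is classical~\cite{CGL,AOW,BM}. Buckets of
clauses, several copies of the variable set, and pruning of the Kikuchi graph
appear in~\cite{GKM,HKM}. Decoupling the two members of a pair by a bipartition
is used in lower bounds for locally decodable codes~\cite{AGKM,JM}, and the
matrices in~\cite{JM} are also indexed by tuples of sets. These arguments lose
logarithmic factors. Theorem~\ref{thm:norm} lets us use the same devices without
that loss.

\paragraph{Other log-free results.}
Refutation at constant level is treated in~\cite{AOW,dOT}, and Mao~\cite{Mao}
gives non-spectral inference algorithms for $\ell=O(\log n/\log\log n)$. Dense
Kikuchi matrices are analyzed in~\cite{KX,BKNPWlimits}, and the hypergraph Moore
bound is proved in~\cite{BKNPWmoore,SHmoore}. The idea that a random-matrix norm
bound should survive tensoring with arbitrary coefficients of controlled
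dimension goes back to Haagerup and Thorbj{\o}rnsen~\cite{HT} in the Gaussian
case; see also~\cite{Pisier}. None of these results is used below.

\subsection{How to read this paper}

Section~\ref{sec:results} contains the statements and
Section~\ref{sec:overview} a brief overview. The proof starts with the notation
of Section~\ref{sec:prelim}. We prove the norm bound in
Section~\ref{sec:trace} and apply it to $k$XOR in Section~\ref{sec:reduction}.
Sections~\ref{sec:inference} and~\ref{sec:refutation} deduce inference and
refutation, and can be read in either order.

\section{Model and main results}\label{sec:results}

An instance $I$ consists of $m$ clauses $(F_a,y_a)$, with
$F_a\in\binom{[n]}k$ and $y_a\in\{\pm1\}$. For $x\in\{\pm1\}^n$ put
\[
 x^F:=\prod_{i\in F}x_i,
 \qquad
 V_I(x):=\frac1m\sum_{a=1}^m y_ax^{F_a}.
\]
In both random models the clauses are independent and each $F_a$ is uniform.
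Under the \emph{null} law, $\E[y_a\mid F_a]=0$. Under the \emph{planted} law
with hidden assignment $\xs$, $\E[y_a\mid F_a]=\rho\,(\xs)^{F_a}$. A test
achieves \emph{strong detection} if its error probability tends to zero under
both laws. Our planted statements hold uniformly in $\xs$, and hence also for a
random $\xs$.

As in~\cite{SH}, we fix $k\ge2$, $\rho\in(0,1]$, and $\eps\in(0,1)$, and let
$n\to\infty$. The level is an integer with
\begin{equation}\label{eq:range}
 1\le\ell\le n/2\quad(k\text{ even}),
 \qquad
 1\le\ell=o(n)\quad(k\text{ odd}).
\end{equation}
This contains the range $\ell\log n\le n^{1-\delta}$ of~\cite{SH}. The symbols
$C_k,c_k$ denote positive constants that depend only on $k$ and may change
between statements.

\begin{theorem}[Detection and weak recovery]\label{thm:inference}
If $\ell$ satisfies \eqref{eq:range} and $m\ge C_k\rho^{-2}\Dkl$, then a
spectral algorithm with running time $n^{\ell+O_k(1)}$ achieves strong
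detection. Under the planted law it outputs $\widehat x\in\{\pm1\}^n$ such that,
with probability $1-o(1)$,
\[
 |\ip{\widehat x}{\xs}|\ge c_kn\quad(k\text{ even}),
 \qquad
 \ip{\widehat x}{\xs}\ge(1-o(1))n\quad(k\text{ odd}).
\]
\end{theorem}

\begin{theorem}[Two-sided strong refutation]\label{thm:refutation}
Let $\ell$ satisfy \eqref{eq:range}. There is an algorithm whose output
satisfies $\Cert(I)\ge\max_x|V_I(x)|$ for every input and every choice of its
random bits. If $m\ge C_k\eps^{-2}\Dkl$, then $\Cert(I)\le\eps$ with probability
$1-o(1)$ under the null law. The algorithm is deterministic for even $k$. For
$m=n^{O_k(1)}$ it uses $n^{O_k(\ell)}$ bit operations, and it also produces
sum-of-squares proofs of $\Cert(I)\pm V_I(x)\ge0$ of degree $O_k(\ell)$.
\end{theorem}

\section{Overview of the proofs}\label{sec:overview}

A row of the matrix \eqref{eq:shape} is a pair $(S,T)$, where $S$ is a set of
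$\ell$ variables and $T$ is a row of the matrices $B_a$. A step labeled $a$
moves one element of $S$ across the edge $e_a$ and moves $T$ along $B_a$. Let
$d$ be the scale of the average row degree. We want the normalized matrix to
have norm $O(\sqrt{\ell/d})$ after centering.

In the trace expansion, half of the steps open a label and half close one. The
normalization pays for the openings. The currently open edges form a graph that
is nearly a forest and has at most $2\ell$ leaves, so only about $\ell$ of them
touch $S$. A closing therefore costs about $\ell/d$. The coordinate $T$ never
adds a choice, because each $B_a$ is a matching. Its dimension enters only
through the number of starting rows.

At even arity, $m=\Lambda\Dkl$ clauses give $d\gtrsim\Lambda\ell$, and the
quadratic form of $X$ encodes $V_I$. At odd arity, pairs of clauses give
$d\gtrsim\Lambda^2\ell$, and the quadratic form controls $V_I^2$. In both cases
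the certified advantage is $O(\Lambda^{-1/2})$, which is the scale
\eqref{eq:scale}. Under planting the matrix has large norm, and the centered
bound forces its extreme eigenvector to correlate with $\xs$ in the first
factor.

\section{Preliminaries}\label{sec:prelim}

A \emph{signed matching} is a symmetric matrix $B$ with entries in
$\{0,\pm1\}$ and at most one nonzero entry in each row. We call $B$ \emph{legal}
at its nonzero rows, so $B^2$ is the diagonal indicator of the legal rows.
Tensor products of signed matchings are signed matchings.

Let $\Omega:=\binom{[n]}\ell$ with $\ell\le n/2$. A pair $e\in\binom{[n]}2$
defines a matching on $\Omega$ by
\[
 A_e(S,S'):=\1\{S\sd S'=e\}.
\]
It is legal at $S$ exactly when $|S\cap e|=1$. The fraction of legal rows is
\[
 p:=\frac{2\ell(n-\ell)}{n(n-1)}\ \ge\ \frac\ell n .
\]
The product $A_{f_1}\otimes\dots\otimes A_{f_q}$ is the usual Kikuchi matrix of
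one clause on $q$ disjoint copies of the variables, restricted to the rows with
$\ell$ elements in each copy.

Fix $q\ge1$ and $d\ge1$, and put $N:=|\Omega|^q$. Suppose that each \emph{label}
$a$ in a finite set carries a pair $e_a$, a sign $y_a$, and a signed matching
$B_a$ on $\Omega^{q-1}$. For $q=1$ the $B_a$ are scalars. Define
\begin{equation}\label{eq:matrices}
\begin{gathered}
 X:=\sum_ay_a\,A_{e_a}\otimes B_a,
 \qquad
 \Gamma:=D+\bar D+d\,\Id,\\
 D:=\sum_aA_{e_a}^2\otimes B_a^2,
 \qquad
 \bar D:=\frac\ell n\sum_a\Id\otimes B_a^2 .
\end{gathered}
\end{equation}
Thus $D$ is the degree matrix, and $\bar D$ is, up to a constant, its mean over
uniform pairs $e_a$. We write $\Gamma(S,T)$ and $\bar D(T)$ for the diagonal
entries at $(S,T)\in\Omega\times\Omega^{q-1}$. For symmetric $Y$ put
\[
 \|Y\|_\Gamma:=\|\Gamma^{-1/2}Y\Gamma^{-1/2}\|
 =\min\{\lambda:\ \pm Y\preceq\lambda\Gamma\}.
\]
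This norm decreases as $\Gamma$ increases. Since $\pm B\preceq B^2$ for every
signed matching, $\|X\|_\Gamma\le1$.

An assignment $x$ gives a vector $z\in\{\pm1\}^{\Omega^q}$ with entries
$z(S_1,\dots,S_q):=x^{S_1}\cdots x^{S_q}$. Each of the $Np^q$ nonzero entries of
$A_{f_1}\otimes\dots\otimes A_{f_q}$ contributes $x^{f_1}\cdots x^{f_q}$ to its
quadratic form at $z$. Moreover $\Tr\bar D\le\Tr D$, because $p\ge\ell/n$.
Consequently,
\begin{equation}\label{eq:test}
 \Tr D\le Nd
 \quad\Longrightarrow\quad
 |z^\tp Xz|\le\|X\|_\Gamma\Tr\Gamma\le3Nd\,\|X\|_\Gamma .
\end{equation}

\section{A sharp trace bound with arbitrary matchings}\label{sec:trace}

\begin{theorem}[Norm bound]\label{thm:norm}
In \eqref{eq:matrices}, let the $B_a$ be deterministic. Let the random variables
$(e_a,y_a)$ be independent for different $a$, and suppose that for some
$\kappa\ge1$,
\begin{equation}\label{eq:spread}
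 \bbP\{e_a=e\}\le\kappa/n^2\qquad\text{for all $a$ and $e$}.
\end{equation}
Then, with $t:=\lceil\frac\ell2\log\frac n\ell\rceil$,
\[
 \bigl(\E\|X-\E X\|_\Gamma^{2t}\bigr)^{1/2t}\le C_{q,\kappa}\sqrt{\ell/d}.
\]
\end{theorem}

The sign $y_a$ may be biased and may depend on $e_a$. We first treat unbiased
signs and then symmetrize.

\subsection{Walks and active labels}

A \emph{walk} $W$ of length $j$ consists of rows $(S_0,T_0),\dots,(S_j,T_j)$,
labels $a_1,\dots,a_j$, and one pair $f_a$ for each distinct label $a$ among
them. We require that $A_{f_{a_i}}\otimes B_{a_i}$ match row $i-1$ to row $i$
for every $i$. A walk is a deterministic object, in which $f_a$ is a proposed
value of $e_a$.

A label is \emph{active} if it has been used an odd number of times so far. A
step is a \emph{closing} if its label was active, and an \emph{opening}
otherwise. An opening is \emph{fresh} if its label has not been used before. A
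fresh opening is a \emph{collision} if the variable that it brings into $S$
belongs to an earlier set $S_i$.

\begin{lemma}[Active legal labels]\label{lem:active}
If a walk has $\chi$ collisions and ends at $(S,T)$, then at most
$3(\ell+\chi)$ of its active labels $a$ satisfy $f_a\cap S\ne\varnothing$.
\end{lemma}

\begin{proof}
A fresh opening that is not a collision has an endpoint that lies on no earlier
edge, so the edges of these openings form a forest. Consider the multigraph of
active edges $f_a$, without isolated vertices. It becomes a forest after at most
$\chi$ deletions, so $\sum_i(\deg i-2)\le2\chi$. Its vertices of odd degree are
those of $S\sd S_0$. Hence at most $\ell$ vertices outside $S$ have degree one,
and the other vertices outside $S$ contribute nonnegative terms. It follows that
$\sum_{i\in S}\deg i\le2\ell+2\chi+\ell$.
\end{proof}

\subsection{The count}

\begin{lemma}[Unbiased signs]\label{lem:count}
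In the setting of Theorem~\ref{thm:norm}, suppose that the $y_a$ are uniform and
independent of the pairs. Then, with $\theta:=\sqrt{\ell/d}$,
\[
 \bigl(\E\|X\|_\Gamma^{2t}\bigr)^{1/2t}\le e^{3q}(4+7\kappa)\,\theta .
\]
\end{lemma}

\begin{proof}
For a walk $W$ ending at $(S,T)$, let $M(W)$ count its distinct labels $a$ for
which $A_{f_a}\otimes B_a$ is legal at $(S,T)$. Put
\[
 G(W):=M(W)+\bar D(T)+d .
\]
If $e_a=f_a$ for all labels of $W$, then $\Gamma(S,T)\ge G(W)$. Expand the trace
and average over the signs. Only \emph{even} walks survive, meaning those that
use every label an even number of times. Writing $W_j$ for the first $j$ steps
of $W$, we obtain
\begin{equation}\label{eq:expansion}
 \E\|X\|_\Gamma^{2t}\le\E\Tr(\Gamma^{-1}X)^{2t}
 \le\sum_{\substack{W\text{ even}\\ \text{of length }2t}}\
 \prod_{a\text{ in }W}\bbP\{e_a=f_a\}\ \prod_{j=0}^{2t-1}\frac1{G(W_j)},
\end{equation}
where the first product is over distinct labels.

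Put $L:=e^{t/\ell}$. Give each step a \emph{charge}: $\theta L$ for a collision,
$\theta$ for any other opening, and $\theta^{-1}(1+\chi/\ell)^{-1}$ for a closing
preceded by $\chi$ collisions. An even walk of length $2t$ has $t$ openings and
$t$ closings. If it has $\chi_*$ collisions in total, its charges multiply to at
least
\[
 L^{\chi_*}(1+\chi_*/\ell)^{-t}\ge1 .
\]
Define the \emph{cost} of a step that extends a walk $W$ to be its charge
divided by $G(W)$, multiplied by $\bbP\{e_a=f_a\}$ if the step is fresh. The
right side of \eqref{eq:expansion} is then at most the sum, over all walks of
length $2t$, of the product of their costs.

Fix a walk $W$ of length less than $2t$, with $\chi$ collisions and last row
$(S,T)$. We add up the costs of its one-step extensions. An extension by an old
label is determined by that label, and a fresh extension is determined by its
label and its pair.

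\emph{Old openings.} There are at most $M(W)\le G(W)$ of them, so they cost at
most $\theta$ in total.

\emph{Closings.} By Lemma~\ref{lem:active} and $G(W)\ge d$, they cost at most
\[
 \frac{3(\ell+\chi)}{d\,\theta\,(1+\chi/\ell)}=3\theta .
\]

\emph{Fresh openings.} The number of labels with $B_a$ legal at $T$ is
$(n/\ell)\bar D(T)\le(n/\ell)G(W)$. For each such label, at most $\ell n$ pairs
are legal at $S$. At most $2t\ell$ of these pairs give a collision, since the
walk has visited at most $2t$ variables outside $S$. The total cost is at most
\[
 \theta\cdot\frac n\ell\cdot\frac\kappa{n^2}\,(\ell n+2t\ell L)
 =\kappa\theta\Bigl(1+\frac{2tL}n\Bigr)\le7\kappa\theta .
\]
For the last inequality, $t/\ell\le1+\log\sqrt{n/\ell}\le\sqrt{n/\ell}$ gives
$L\le e\sqrt{n/\ell}$ and $tL\le en$.

The extensions of any walk thus cost at most $(4+7\kappa)\theta$ in total.
Summing over the last step repeatedly, and then over the $N$ starting rows,
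bounds \eqref{eq:expansion} by $N((4+7\kappa)\theta)^{2t}$. Finally,
$N\le(en/\ell)^{q\ell}$ and $n/\ell\ge2$ give $N^{1/2t}\le e^{3q}$.
\end{proof}

\subsection{Centering}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Build $X',D',\Gamma'$ from an independent copy $(e'_a,y'_a)$, with the same
$B_a$. Put
\[
 \widetilde\Gamma:=\Gamma+D'=\Gamma'+D,
 \qquad
 \lambda:=\|X-X'\|_{\widetilde\Gamma}.
\]
Exchanging $(e_a,y_a)$ with $(e'_a,y'_a)$ preserves the joint law and
$\widetilde\Gamma$, and negates the $a$th term of $X-X'$. We may therefore
multiply these terms by independent uniform signs without changing the law of
$\lambda$. Since $\widetilde\Gamma$ dominates both $\Gamma$ and $\Gamma'$, the
triangle inequality and Lemma~\ref{lem:count} give
$(\E\lambda^{2t})^{1/2t}\le2e^{3q}(4+7\kappa)\theta$.

Let $\E'$ denote expectation over the copy. The entry $D'(S,T)$ is a sum of
independent indicators, and by \eqref{eq:spread} its mean $\mu$ is at most
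$\kappa\bar D(T)$. Hence
\[
 (\E'D'(S,T)^2)^{1/2}\le(\mu^2+\mu)^{1/2}\le\mu+1\le\kappa\,\Gamma(S,T).
\]
Average the inequality $\pm(X-X')\preceq\lambda\widetilde\Gamma$ over the copy,
and apply Cauchy--Schwarz to each diagonal entry on the right. This gives
\[
 \pm(X-\E X)\preceq\E'[\lambda\widetilde\Gamma]
 \preceq(1+\kappa)(\E'\lambda^2)^{1/2}\,\Gamma .
\]
By Jensen's inequality,
$\E\|X-\E X\|_\Gamma^{2t}\le(1+\kappa)^{2t}\,\E\lambda^{2t}$.
\end{proof}

\section{Both arities: one family of normalized matrices}\label{sec:reduction}

Fix an integer $\Lambda\ge1$ and assume $m\ge\Lambda\Dkl$. Put
$r:=\lfloor k/2\rfloor$, and let $\nu:=1$ for even $k$ and $\nu:=2$ for odd $k$.
Order the variables of each clause independently and uniformly at random. The
ordering cuts $F_a$ into pairs $e_{a,1},\dots,e_{a,r}$ and, for odd $k$, one
remaining variable $u_a$, called the \emph{root}. Write
\[
 e_a:=e_{a,1},
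 \qquad
 R_a:=F_a\setminus e_a,
 \qquad
 H_a:=A_{e_{a,1}}\otimes\dots\otimes A_{e_{a,r}} .
\]

\begin{proposition}[Reduction]\label{prop:reduction}
From the ordered clauses one can compute, in $\mathrm{poly}(m,N)$ bit
operations, a rational number $\zeta\ge0$ and a family of at most $2m$ pairs
$(X,\Gamma)$ of rational matrices with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each pair has the form \eqref{eq:matrices}, with $q=\nu r$ and a
deterministic $d\ge\Lambda^\nu\ell/2$. Its labels form a deterministic set
$\cA\subseteq[m]$, and its matchings are computed without reading
$(e_a,y_a)_{a\in\cA}$.
\item Write $\avg$ for the average over the family. For every input, every
ordering, and every $x\in\{\pm1\}^n$,
\begin{equation}\label{eq:sound}
 |V_I(x)|^\nu\ \le\ \Phi:=24\avg\|X\|_\Gamma+\zeta .
\end{equation}
\item Under either random law, $\E\zeta=o(1)$.
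\end{enumerate}
\end{proposition}

\subsection{Even arity}

\begin{proof}[Proof of Proposition~\ref{prop:reduction} for $k=2r$]
The family has one member, and $\zeta=0$. Take $\cA=[m]$ and
\[
 B_a:=A_{e_{a,2}}\otimes\dots\otimes A_{e_{a,r}},
 \qquad
 d:=mp^r\ge\Lambda\ell,
\]
where an empty product is $1$. Then $X=\sum_ay_aH_a$, so
$z^\tp Xz=Nd\,V_I(x)$ and $\Tr D=Nd$. Now apply \eqref{eq:test}.
\end{proof}

\subsection{Odd arity: freezing the partner}

\begin{proof}[Proof of Proposition~\ref{prop:reduction} for $k=2r+1$]
\emph{Pairing.} Put
\[
 h:=\lfloor\Lambda\Dkl/n\rfloor=\lfloor\Lambda(n/\ell)^{r-1/2}\rfloor .
\]
Then $h\to\infty$ and $m\ge nh$. Cut the clauses with a given root, in order of
their indices, into \emph{buckets} of size $h$, with at most one smaller bucket
for each root. The number $J$ of buckets is at most $m/h+n\le2m/h$. Let $g_j$ be
the sum of $y_ax^{F_a}$ over bucket $j$. Write $a\sim b$ when $a$ and $b$ are
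distinct clauses in the same bucket. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
 V_I(x)^2\le\frac J{m^2}\sum_jg_j^2
 \le\frac2h+\frac2{mh}\sum_{a\sim b}y_ay_bx^{F_a}x^{F_b},
\end{equation}
where the last sum has at most $mh$ ordered pairs.

\emph{Splitting.} Identify each $a\in[m]$ with its binary expansion, a nonzero
vector in $\mathbb F_2^s$ with $2^s\le2m$. The family has one member for each
$\xi\in\mathbb F_2^s$, with label set $\cA:=\{a:\ip\xi a=1\}$. Two distinct
nonzero vectors over $\mathbb F_2$ are linearly independent. So for $a\ne b$,
exactly a quarter of the members have $a\in\cA$ and $b\notin\cA$. Thus
\eqref{eq:cs} becomes
\begin{equation}\label{eq:split}
 V_I(x)^2\le\frac2h+8\avg\frac{Q_\cA(x)}{mh},
 \qquad
 Q_\cA(x):=\sum_{\substack{a\sim b\\ a\in\cA,\ b\notin\cA}}
 y_ay_bx^{F_a}x^{F_b}.
\end{equation}

\emph{The matrices.} Fix $\cA$, and call the clauses outside it
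\emph{partners}. A row in $\Omega^r$ is \emph{contested} in bucket $j$ if $H_b$
is legal there for two or more partners $b$ in that bucket. Let $E_j$ be the sum
of $y_bH_b$ over the partners in bucket $j$, with all contested rows and columns
set to zero. Then $E_j$ is a signed matching. For $a\in\cA$ in bucket $j$, take
\[
 B_a:=A_{e_{a,2}}\otimes\dots\otimes A_{e_{a,r}}\otimes E_j,
 \qquad
 d:=mhp^{2r}\ge\frac{\Lambda^2\Dkl^2}{2n}\Bigl(\frac\ell n\Bigr)^{k-1}
 =\frac{\Lambda^2\ell}2 .
\]
Also $d\ge1$ for large $n$, since $p\sim2\ell/n$. The buckets depend only on the
roots, so (i) holds.

If nothing were set to zero, $X$ would be the sum of $y_ay_b\,H_a\otimes H_b$
over the pairs in $Q_\cA$. Each summand has $Np^{2r}$ nonzero entries. Because
the common root cancels, each of these entries contributes
$y_ay_bx^{F_a}x^{F_b}$ to the quadratic form at $z$. Let $\Def$ count the entries
that were set to zero, summand by summand. Then
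\begin{equation}\label{eq:deficit}
 Np^{2r}Q_\cA(x)-z^\tp Xz\quad\text{is a sum of $\Def$ signed monomials in $x$.}
\end{equation}
The number of surviving entries is $\Tr D\le mh\cdot Np^{2r}=Nd$. By
\eqref{eq:test},
\[
 \frac{Q_\cA(x)}{mh}\le3\|X\|_\Gamma+\frac{\Def}{Nd}.
\]
With \eqref{eq:split}, this proves (ii) for $\zeta:=2/h+8\avg\Def/(Nd)$.

\emph{The deficit.} Condition on all roots and on the ordered clauses $a$ and
$b$, and fix a nonzero entry of $H_a\otimes H_b$. It is set to zero only if, for
another partner $b'$ in the bucket, $H_{b'}$ is legal at one of two specified
rows. The non-root variables of $b'$ form a uniform tuple of $2r$ distinct
variables. Hence $H_{b'}$ is legal at a specified row with probability at most
$(2\ell n)^r/(n-k)^{2r}$. A union bound gives
\[
 \frac{\E\Def}{Nd}\le C_kh\Bigl(\frac\ell n\Bigr)^r
 \le C_k\Lambda\sqrt{\frac\ell n}=o(1),
\]
which proves (iii).
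\end{proof}

\subsection{The null norm and the planted comparison}

For each member of the family, put $\bar X:=0$ under the null law. Under the
planted law put
\begin{equation}\label{eq:mean}
 \bar X:=\rho\binom{n-k+2}2^{-1}\sum_{a\in\cA}(\xs)^{R_a}\,P_{R_a}\otimes B_a,
 \qquad
 P_R:=\sum_{e\in\binom{[n]\setminus R}2}(\xs)^eA_e .
\end{equation}

\begin{corollary}\label{cor:centered}
Under either law, with probability $1-o(1)$,
\[
 \avg\|X-\bar X\|_\Gamma\le C_k\Lambda^{-\nu/2}
 \qquad\text{and}\qquad
 \zeta=o(1).
\]
In particular, $\Phi\le C_k\Lambda^{-\nu/2}+o(1)$ with probability $1-o(1)$
under the null law.
\end{corollary}

\begin{proof}
Fix a member, and condition on all roots, pairs, and signs except
$(e_a,y_a)_{a\in\cA}$. The $B_a$ are now deterministic, and the $(e_a,y_a)$
remain independent. Each $e_a$ is uniform in $\binom{[n]\setminus R_a}2$, so
\eqref{eq:spread} holds with $\kappa=3$ for large $n$, and the conditional mean
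of $X$ is $\bar X$. Theorem~\ref{thm:norm} gives
$\E\|X-\bar X\|_\Gamma^{2t}\le(C_k\Lambda^{-\nu/2})^{2t}$. By convexity, the
average over the family satisfies the same moment bound. It therefore exceeds
$2C_k\Lambda^{-\nu/2}$ with probability at most $4^{-t}=o(1)$. The claim about
$\zeta$ is Markov's inequality.
\end{proof}

\section{From spectra to assignments: proof of the inference theorem}
\label{sec:inference}

\subsection{Rounding by thresholds}

Let $v\in\mathbb R^{\Omega\times\Omega^{q-1}}$. For $U\in\binom{[n]}{\ell-1}$ and
$T\in\Omega^{q-1}$, define the \emph{fiber} $v_{U,T}\in\mathbb R^n$ by
\[
 v_{U,T}(i):=v(U\cup\{i\},T)\quad(i\notin U),
 \qquad
 v_{U,T}(i):=0\quad(i\in U).
\]
The \emph{cuts} of a vector $w\in\mathbb R^n$ are the assignments
$(\sign(w_i-\tau))_{i\le n}$, where $\tau$ is a real number different from all
the $w_i$. There are at most $n+1$ of them.

\begin{lemma}[Rounding]\label{lem:rounding}
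Suppose that every cut $x$ of every fiber of $v$ satisfies
$|\ip x{\xs}|\le\beta n$. Then, for large $n$, the matrix \eqref{eq:mean}
satisfies
\[
 |v^\tp\bar Xv|\le\rho\,(24\beta+9k/n)\,v^\tp\Gamma v .
\]
\end{lemma}

\begin{proof}
Let $w$ be a fiber, and for $\tau>0$ put
$w^{(\tau)}_i:=\sign(w_i)\1\{|w_i|>\tau\}$. This vector has at most
$\|w\|^2/\tau^2$ nonzero entries. For almost every $\tau$, it is the average of
the cuts at $\tau$ and $-\tau$. Since $w=\int_0^\infty w^{(\tau)}\,d\tau$,
\[
 |\ip w{\xs}|\le\int_0^\infty\min\{\beta n,\|w\|^2/\tau^2\}\,d\tau
 =2\sqrt{\beta n}\,\|w\| .
\]
Omitting a set $R$ of at most $k$ coordinates changes this inner product by at
most $\sqrt k\,\|w\|$. So any two fibers $w,w'$ satisfy
\[
 \Bigl|\sum_{\substack{i,j\notin R\\ i\ne j}}\xs_i\xs_jw_iw'_j\Bigr|
 \le\Bigl(\bigl(2\sqrt{\beta n}+\sqrt k\bigr)^2+1\Bigr)\|w\|\|w'\|
 \le(8\beta n+3k)\,\frac{\|w\|^2+\|w'\|^2}2 .
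\]
Take $w=v_{U,T}$ and $w'=v_{U,T'}$, and sum over $U$. The expressions inside the
absolute value add up to $v(\cdot,T)^\tp P_R\,v(\cdot,T')$, while
$\sum_U\|v_{U,T}\|^2=\ell\,\|v(\cdot,T)\|^2$. Summing also over the nonzero
entries $(T,T')$ of $B_a$ gives
\[
 |v^\tp(P_R\otimes B_a)v|\le(8\beta n+3k)\,\ell\;v^\tp(\Id\otimes B_a^2)v .
\]
Finally, take $R=R_a$ and sum over $a$, using $\binom{n-k+2}2\ge n^2/3$ and
$\bar D\preceq\Gamma$.
\end{proof}

\subsection{Detection and weak recovery}

\begin{proof}[Proof of Theorem~\ref{thm:inference}]
Let $\Lambda:=\lceil C\rho^{-2}\rceil$, where $C$ is sufficiently large in terms
of $k$. Take two disjoint batches of $\lceil\Lambda\Dkl\rceil$ clauses from the
input. From now on, $I$ denotes the first batch and $m$ its size. Build the
family of Proposition~\ref{prop:reduction} from $I$. All the estimates below
hold with probability $1-o(1)$.

\emph{Detection.} Under the null law, Corollary~\ref{cor:centered} gives
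$\Phi\le\rho^\nu/4$. Under the planted law $V_I(\xs)=\rho+o(1)$, so
\eqref{eq:sound} gives $\Phi\ge\rho^\nu-o(1)$. The test computes $\Phi$ to
accuracy $1/n$ and compares it with $\rho^\nu/2$.

\emph{A list of candidates.} For each member, compute an approximate extreme
eigenvector of $\Gamma^{-1/2}X\Gamma^{-1/2}$ and multiply it by $\Gamma^{-1/2}$.
This gives $v\ne0$ with
\[
 |v^\tp Xv|\ge(\|X\|_\Gamma-1/n)\,v^\tp\Gamma v .
\]
Let $\cL$ consist of all cuts of all fibers of these vectors. Write
$\omega(x):=\ip x{\xs}/n$ and $\beta:=\max_{x\in\cL}|\omega(x)|$. By
Lemma~\ref{lem:rounding}, every member satisfies
\[
 \|X\|_\Gamma\le\|X-\bar X\|_\Gamma+24\rho\beta+O_k(1/n).
\]
Averaging and applying Corollary~\ref{cor:centered}, we find
\[
 \rho^\nu-o(1)\le\Phi\le576\rho\beta+C_k\Lambda^{-\nu/2}+o(1).
\]
For $C$ large, this forces $\beta\ge\rho^{\nu-1}/1000$.

\emph{Choosing a candidate.} Let $\widetilde x$ maximize $|V_I|$ over $\cL$. A
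sequence of $k$ independent uniform variables has a repetition with probability
$O_k(1/n)$. Hence $\E V_I(x)=\rho\,\omega(x)^k+O_k(1/n)$ for each fixed $x$. By
Hoeffding's inequality, $|V_I(x)-\E V_I(x)|\le2\sqrt{n/m}$ for all $2^n$
assignments at once, except with probability $2^{n+1}e^{-2n}$. Therefore
\[
 |\omega(\widetilde x)|^k\ge\beta^k-4\rho^{-1}\sqrt{n/m}-o(1).
\]
For even $k$ we have $\rho^{-1}\sqrt{n/m}\le C^{-1/2}$, because $\Dkl\ge n$. For
odd $k$ we have $n/m\to0$. In both cases
$|\omega(\widetilde x)|\ge\rho^{\nu-1}/2000$. For even $k$, output
$\widehat x:=\widetilde x$.

\emph{One round of voting for odd $k$.} Root the clauses of the second batch at
random. Using only that batch, put
\[
 Y_i:=\sum_{a:\,u_a=i}y_a\,\widetilde x^{F_a\setminus\{i\}},
 \qquad
 \widehat x_i:=\sign(Y_i),
\]
with ties broken arbitrarily. Given $\widetilde x$, the variable $Y_i$ is a sum
of $m$ independent terms, each with second moment $1/n$. Since $k-1$ is even,
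\[
 \E[\xs_iY_i]=\frac mn\,\rho\bigl(\omega(\widetilde x)^{k-1}+O_k(1/n)\bigr)
 \ge c_{k,\rho}\,\frac mn
\]
for a constant $c_{k,\rho}>0$. By Chebyshev's inequality,
$\bbP\{\widehat x_i\ne\xs_i\}=O_{k,\rho}(n/m)=o(1)$. By Markov's inequality,
only $o(n)$ coordinates are wrong.

\emph{Running time.} Every step takes time polynomial in $m$ and $N$. We have
$N\le n^{k\ell}$, and $m\le n^k$ for large $n$. So the total time is at most
$n^{b\ell}$ for some constant $b=b(k)\ge1$. To obtain the stated exponent, run
the algorithm at level $\ell':=\lceil\ell/b\rceil$. This level satisfies
\eqref{eq:range}, the time is at most $n^{\ell+b}$, and
$\mathsf D_{k,\ell'}\le b^{k/2-1}\Dkl$.
\end{proof}

\section{Refutation: exact certificates and sum-of-squares proofs}
\label{sec:refutation}

\begin{proof}[Proof of Theorem~\ref{thm:refutation}]
Let $\Lambda:=\lceil C\eps^{-2}\rceil$, where $C$ is sufficiently large in terms
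of $k$. If $m<\Lambda\Dkl$, output the trivial bound $1$. Otherwise apply
Proposition~\ref{prop:reduction} to all $m$ clauses.

\emph{The certificate.} Symmetric Gaussian elimination decides whether a
rational matrix is positive semidefinite. If it is, the elimination writes its
quadratic form as a nonnegative rational combination of squares. This takes
polynomially many bit operations, because the intermediate entries are ratios of
minors~\cite{Bareiss}. For each member, bisection on $[0,1]$ thus finds a
rational $\lambda\le\|X\|_\Gamma+1/n$ with $\lambda\Gamma\pm X\succeq0$. Output
the least positive multiple $c=\Cert(I)$ of $1/n$ such that
\[
 c^\nu\ge24\avg\lambda+\zeta .
\]
This is sound by \eqref{eq:sound}. Under the null law,
Corollary~\ref{cor:centered} gives $c\le C_k\Lambda^{-1/2}+o(1)\le\eps$ with
probability $1-o(1)$. The cost is $\mathrm{poly}(m,N)$ bit operations, which is
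$n^{O_k(\ell)}$ when $m=n^{O_k(1)}$.

\emph{Sum-of-squares proofs.} Work modulo $x_i^2=1$. Apart from comparisons of
constants, the soundness argument uses only that $\sum_jg_j^2$ and the following
polynomials are nonnegative:
\begin{gather*}
 \lambda\Tr\Gamma\pm z^\tp Xz=z^\tp(\lambda\Gamma\pm X)z,
 \qquad
 1\pm x^F=\tfrac12(1\pm x^F)^2,\\
 J\sum_jg_j^2-\Bigl(\sum_jg_j\Bigr)^2=\sum_{i<j}(g_i-g_j)^2 .
\end{gather*}
They account for \eqref{eq:test}, \eqref{eq:deficit}, and \eqref{eq:cs},
respectively, and the second also proves the trivial bound. Each is an explicit
sum of squares of degree $O_k(\ell)$. We obtain proofs of $c\pm V_I\ge0$ for
even $k$ and of $c^2-V_I^2\ge0$ for odd $k$. In the odd case, conclude with
$2c\,(c\pm V_I)=(c\pm V_I)^2+(c^2-V_I^2)$.

\emph{Removing the randomness for even $k$.} Under the null law, the random
ordering served only to ensure \eqref{eq:spread} given the other pairs. The
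following deterministic rule also does this. Let $j\in\{1,\dots,k-1\}$ be
congruent to $\sum_{i\in F_a}i$ modulo $k-1$. Let $e_a$ consist of the $j$th and
$(j+1)$st smallest elements of $F_a$, and pair the elements of $R_a$ in
increasing order.

Given $R_a=R$, the pair $e_a$ is uniform among the pairs $e$ that the rule
selects from $R\cup e$. The set $R$ divides $[n]\setminus R$ into $k-1$ possibly
empty intervals. One of them, say the $j$th, has at least $(n-k)/(k-1)$
elements. Every pair $e$ in this interval with
$\sum_{i\in R\cup e}i\equiv j\pmod{k-1}$ is selected, and there are at least
$c_kn^2$ such pairs. So \eqref{eq:spread} holds with $\kappa=1/c_k$, and the
null case of Corollary~\ref{cor:centered} follows as before.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

\paragraph{How much randomness is needed.}
At even arity, the refutation proof applies unchanged if an adversary first fixes
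$k-2$ variables of every clause, after which a marked pair and the sign are drawn
at random. Our argument does not cover a fully adversarial hypergraph with random
signs, because it relies on collisions being rare.

\paragraph{Vanishing bias at odd arity.}
We kept $\rho$ and $\eps$ fixed, as do the main theorems of~\cite{SH}.
Remark~2.7 of that paper also allows them to decay at specified rates. We have
not tried to reproduce those rates. Both the deficit and the voting step would
need a finer analysis.

\paragraph{Constants and the choice of matrix.}
Our matrices are tensor-product variants of the Kikuchi matrix, and we make no
claim about the particular operators of~\cite{SH}. Giving each pair its own
factor multiplies the level by at most $k$, a loss absorbed into $C_k$. It would
be interesting to know which variant gives the best leading constant at a given
running time.

\end{document}
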